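\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\map}{map}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
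\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\title[$K_1$ of triangulated categories]{Cluster tilting and algebraic $K$-theory: $K_1$ is not an invariant of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cC$ be a triangulated category with an enhancement $\bC$. The group $K_0(\bC)$ depends only on $\cC$. We show that $K_1(\bC)$ does not. For a suitable field $L$ of characteristic $3$, the singularity category of $L[[x,y]]/(xy(x+y))$ has two enhancements whose groups $K_1$ are
\[
\Z^2\oplus (L^\times)^2\oplus L\qquad\text{and}\qquad \Z^2\oplus (L^\times)^2 .
\]
The calculation uses a cofibre sequence $K(\mmod\cT)\to K(\bT)\to K(\bC)$ attached to any $n$-cluster tilting subcategory $\cT\subseteq\cC$, which lifts Fedele's description of the Grothendieck group to all degrees. For linear enhancements and locally bounded $\cT$, it expresses $K(\bC)$ through the Auslander--Reiten $(n+2)$-angles and the radical of $\cT$.
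\end{abstract}

\section{Introduction}

Let $\cC$ be a triangulated category with split idempotents and suspension $\Sigma$. An \emph{enhancement} of $\cC$ is a small stable $\infty$-category $\bC$ with a triangle equivalence between its homotopy category and $\cC$. An enhancement has a $K$-theory spectrum $K(\bC)$, and $K_0(\bC)$ is the Grothendieck group $K_0(\cC)$. This paper is about how much of the remaining $K$-theory can be read off from $\cC$.

{\bf Previous results.}
Let $\cC$ be linear and Hom-finite over a field, with a Serre functor $\mathbb S$ and a locally bounded $n$-cluster tilting subcategory $\cT$, where $n\ge 2$. Extending work of Xiao and Zhu \cite{XZ} and of Palu \cite{Pa}, Fedele \cite[Theorem A]{Fe} proved that
\[
K_0(\cC)\cong K_0^{sp}(\cT)\Big/\Big\langle [M]-\sum_{i=0}^{n-1}(-1)^i[T_i]-(-1)^n[\mathbb S\Sigma^{-n}M]\Big\rangle ,
\]
with one relation for each Auslander--Reiten $(n+2)$-angle $\mathbb S\Sigma^{-n}M\to T_{n-1}\to\dots\to T_0\to M$. She also showed that a $d$-cluster tilting subcategory stable under $\Sigma^d$ has the same Grothendieck group as $\cC$.

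In higher degrees the enhancement matters. Schlichting \cite{Sc} found triangle equivalent stable module categories whose groups $K_4$ differ. In degree one the picture has been less clear. Muro \cite{Mu1} proved that $K_1$ is determined by the associated derivator. Groups $K_1$ defined from the triangulated category alone are studied in \cite{MTW,Ne,Va}, and they can differ from $K_1(\bC)$. This rules out particular definitions, but not the possibility that $\cC$ determines the group $K_1(\bC)$. We know of no earlier example showing that it does not.

{\bf Higher $K$-theory versions.}
Let $n\geq1$, let $\cT\subseteq\cC$ be $n$-cluster tilting, and let $\bT\subseteq\bC$ be the corresponding full subcategory. The first result needs no finiteness assumptions.

{\bf Theorem A.}
{\em There is a cofibre sequence of connective spectra
\[
K(\mmod\cT)\longrightarrow K(\bT)\longrightarrow K(\bC).
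\]}

On $\pi_0$ the first map is the homomorphism $\theta\colon K_0(\mmod\cT)\to K_0^{sp}(\cT)$ of J{\o}rgensen \cite{Jo} used in \cite{Fe}. The proof combines standard theorems of $K$-theory with a description of $\bC$ as a quotient of the perfect $\bT$-modules. In the dg setting such descriptions go back to Amiot \cite{Am} and Kalck and Yang \cite{KY}; see also Tomonaga \cite{To}. Related exact sequences for Cohen--Macaulay rings are due to Navkal \cite{Na} and Holm \cite{Ho}, and for orbit categories to Tabuada \cite{Ta}.

Suppose now that $\bC$ is linear over a field $k$, that $\cC$ is Hom-finite, that $\Ind\cT$ is locally bounded, and that $\End(M)/\rad\End(M)=k$ for all $M\in\Ind\cT$. In the presence of a Serre functor, $\theta$ is the matrix of the relations displayed above. Let $\widetilde K(\bT)$ be the fibre of $K(\bT)\to K(\cT/\rad\cT)$, and let $\mathrm M(G)$ be the Moore spectrum of an abelian group $G$.

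{\bf Theorem B.}
{\em Under these assumptions,
\[
K(\bC)\simeq \big(K(k)\otimes \mathrm M(K_0(\cC))\big)\oplus\big(\Sigma K(k)\otimes \mathrm M(\Ker\theta)\big)\oplus\widetilde K(\bT).
\]
In particular, $K_1(\bC)\cong (K_0(\cC)\otimes k^\times)\oplus\Ker\theta\oplus\widetilde K_1(\cT)$, and this group depends only on the $k$-linear triangulated category $\cC$.}

{\bf Corollary C.}
{\em Keep the assumptions of Theorem B.
\begin{enumerate}[label=\rm(\alph*)]
\item If $n=d$ and $\Sigma^d\cT=\cT$, then the groups $K_i(\bC)$ for $i\le d$ depend only on the $k$-linear $(d+2)$-angulated category $\cT$.
\item If $k$ is perfect of characteristic $p>0$ and $i\geq1$, then $\widetilde K_i(\bT)$ is the $p$-primary torsion subgroup of $K_i(\bC)$. So it is independent of $\cT$ and of $n$.
\end{enumerate}}

{\bf Dependence on the enhancement.}
Our main result is that the last assertion of Theorem B fails for general enhancements, even when $\cC$ has only eight indecomposable objects.

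{\bf Theorem D.}
{\em There are a countable field $L$ of characteristic $3$ and dg algebras $A_0$ and $A_\delta$ over $\FF_3$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item The perfect derived categories of $A_0$ and $A_\delta$ are triangle equivalent. Both are equivalent to the singularity category of $L[[x,y]]/(xy(x+y))$.
\item We have $K_1(A_0)\cong\Z^2\oplus(L^\times)^2\oplus L$ and $K_1(A_\delta)\cong\Z^2\oplus(L^\times)^2$.
\end{enumerate}
The first group has $3$-torsion and the second has none. Hence $K_1$ is not an invariant of triangulated categories.}

Among the degrees $i\ge0$, degree one is the lowest in which this can happen. The algebra $A_\delta$ is obtained from $A_0$ by twisting the multiplication with a derivation $\delta$ of $L$. Rizzardo and Van den Bergh \cite{RV} used the Hochschild cohomology of a field to produce different enhancements of a semisimple category, and the study of finite triangulated categories through a Hochschild class of degree three is due to Muro \cite{Mu2}. Our category is not semisimple, and the main task is to show that the twist leaves every triangle unchanged. The construction uses characteristic $3$ in an essential way, and we do not obtain an example in characteristic zero.

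Section \ref{s:setup} fixes notation and lists the results from $K$-theory that we use. Section \ref{s:A} proves Theorem A, and Section \ref{s:B} proves Theorem B and Corollary C. The two dg algebras are constructed in Section \ref{s:alg}. Sections \ref{s:tri} and \ref{s:K1} prove the two parts of Theorem D.

\section{Setup and definitions}\label{s:setup}

\begin{setup}
Let $\bC$ be a small, idempotent complete, stable $\infty$-category with homotopy category $\cC$. Let $\cT\subseteq\cC$ be $n$-cluster tilting, that is, functorially finite with
\[
\cT=\{X\mid \Ext^{1,\dots,n-1}(\cT,X)=0\}=\{X\mid \Ext^{1,\dots,n-1}(X,\cT)=0\}.
\]
For $n=1$ this means $\cT=\cC$.
\end{setup}

For $X=X_0\in\cC$, choose triangles $X_{i+1}\to T_i\to X_i\to\Sigma X_{i+1}$ in which $T_i\to X_i$ is a $\cT$-precover. Dimension shifting gives $X_{n-1}\in\cT$; see \cite[Section 3]{IY}. Precovers also provide weak kernels in $\cT$. So the category $\mmod\cT$ of finitely presented $\cT$-modules is abelian, and it contains $\cC(-,X)|_\cT$ for each $X$.

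\begin{defn}
Let $\Mod\bT$ be the $\infty$-category of additive functors from $\bT^{op}$ to spectra, with its standard $t$-structure, whose heart is $\Mod\cT$. For $X\in\bC$ put
\[
\rho X=\map(-,X)|_\bT,\qquad h_X=\tau_{\ge0}\rho X .
\]
The $h_T$ with $T\in\cT$ are compact generators of $\Mod\bT$. Let $\bP$ be the subcategory of compact objects, and set $K(\bT)=K(\bP)$. We have $K_0(\bT)=K_0^{sp}(\cT)$.
\end{defn}

If $\cT=\operatorname{add}T$, then $\bP$ consists of the perfect modules over the connective cover of the endomorphism ring spectrum of $T$. In general $\bP$ is a filtered union of such categories.

\begin{remark}\label{r:K}
All $K$-theory is connective. Besides additivity, compatibility with filtered colimits, and d\'evissage \cite{Qu}, we use the following results.
\begin{enumerate}[label=(K\arabic*)]
\item For a thick subcategory $\bN\subseteq\bP$, the sequence $K(\bN)\to K(\bP)\to K(\bP/\bN)$ is a cofibre sequence \cite{Wa,BGT}.
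\item A stable $\infty$-category with a bounded $t$-structure has the same $K$-theory as its heart \cite{Ba}.
\item Let $d\ge1$. A map of connective ring spectra which is bijective on $\pi_j$ for $j<d$ and surjective on $\pi_d$ is bijective on $K_i$ for $i\le d$ \cite[Section 2]{LT}.
\item If $\Gamma$ is a connective $\FF_p$-algebra and $I\subseteq\pi_0\Gamma$ is a nilpotent ideal, then $K(\Gamma)\to K(\pi_0\Gamma/I)$ becomes an equivalence after inverting $p$ \cite{LT}.
\item If $k$ is perfect of characteristic $p$, then $K_i(k)$ is uniquely $p$-divisible for $i\ge1$ \cite{Kr}.
\end{enumerate}
By (K3), we always have $K_1(\bT)\cong K_1(\cT)$, where the additive category $\cT$ carries the split exact structure.
\end{remark}

\section{Morphisms between $K$-theory spectra}\label{s:A}

The inclusion of $\bT$ extends to an exact functor $\pi\colon\bP\to\bC$, with $\map(\pi P,X)\simeq\map(P,\rho X)$ for $P\in\bP$ and $X\in\bC$. Let $\bN$ be its kernel.

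\begin{lemma}\label{l:h}
For every $X\in\bC$, the module $h_X$ is compact and the map $\pi h_X\to X$ is an equivalence.
\end{lemma}

\begin{proof}
This is clear for $X\in\cT$. If $X_{i+1}\to T_i\to X_i$ is a cofibre sequence whose second map is a precover, then $\rho T_i\to\rho X_i$ is surjective on $\pi_0$. Hence $h_{X_{i+1}}\to h_{T_i}\to h_{X_i}$ is a cofibre sequence. Use descending induction, starting from $X_{n-1}\in\cT$.
\end{proof}

\begin{lemma}\label{l:N}
The category $\bN$ consists of the modules with finitely many non-zero homotopy groups, all lying in $\mmod\cT$. So it has a bounded $t$-structure with heart $\mmod\cT$.
\end{lemma}

\begin{proof}
Consider the $P\in\bP$ whose homotopy groups lie in $\mmod\cT$ and vanish in low degrees, and for which $P\to\rho\pi P$ is bijective on $\pi_j$ for $j\gg0$. They form a thick subcategory containing each $h_T$, so they exhaust $\bP$. This gives one inclusion.

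For the other, let $F\in\mmod\cT$ be presented by $T_1\to T_0$, and let $X$ be the fibre of this map. The fibre of $h_{T_1}\to h_{T_0}$ has connective cover $h_X$, has $\pi_{-1}=F$, and has no lower homotopy. So there is a cofibre sequence
\begin{equation}\label{e:res}
\Sigma h_X\to\operatorname{cofib}(h_{T_1}\to h_{T_0})\to F .
\end{equation}
By Lemma \ref{l:h}, the module $F$ is compact and $\pi$ inverts the first map. Thus $F\in\bN$, and the claim follows by taking shifts and extensions.
\end{proof}

\begin{lemma}\label{l:quot}
The functor $\pi$ induces an equivalence $\bP/\bN\simeq\bC$.
\end{lemma}

\begin{proof}
It is essentially surjective by Lemma \ref{l:h}. Let $P\in\bP$ and $X=\pi P$. For large $j$, the map $P\to\rho X$ factors through
\[
P_j=\tau_{\ge-j}\rho X=\Sigma^{-j}h_{\Sigma^jX},
\]
and the cone of $P\to P_j$ lies in $\bN$ by Lemma \ref{l:h}. For $Q\in\bP$, compactness gives $\cC(\pi Q,X)=\varinjlim_j\Hom(Q,P_j)$. This vanishes when $Q\in\bN$. Hence the maps $P\to P_j$ are cofinal among the maps out of $P$ with cone in $\bN$, and the colimit is $\Hom_{\bP/\bN}(Q,P)$.
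\end{proof}

\begin{proof}[Proof of Theorem A]
Apply (K1) to Lemma \ref{l:quot}, and (K2) to Lemma \ref{l:N}.
\end{proof}

\begin{remark}
The proof of Lemma \ref{l:h} identifies $[h_X]\in K_0^{sp}(\cT)$ with the index of $X$. By \eqref{e:res}, the first map of Theorem A sends $[F]$ to $[T_0]-[T_1]+\operatorname{index}_\cT(X)$. For $n\ge2$ this is the map $\theta$ of \cite{Jo,Fe}, and we use the same name when $n=1$.
\end{remark}

\section{$\bC$ linear and $\Ind\cT$ locally bounded}\label{s:B}

\begin{setup}
Assume that $\bC$ comes from a dg category over a field $k$ and that $\cC$ is Hom-finite. Assume that each $M\in\Ind\cT$ has non-zero maps to and from only finitely many objects of $\Ind\cT$, and that $\End(M)/\rad\End(M)=k$.
\end{setup}

Then $\mmod\cT$ is a length category with one simple object $S_M$ for each $M\in\Ind\cT$. If $\cC$ has a Serre functor, then $\theta[S_M]$ is the relation given by the Auslander--Reiten $(n+2)$-angle ending at $M$; see \cite[Section 4]{Fe} for $n\ge2$ and \eqref{e:res} for $n=1$.

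\begin{proof}[Proof of Theorem B]
For $P\in\bP$, let $\iota_P\colon K(k)\to K(\bT)$ be induced by $V\mapsto V\otimes_kP$. By additivity, its homotopy class depends additively on $[P]\in K_0^{sp}(\cT)$. The maps $\iota_{h_M}$ form a section of $K(\bT)\to K(\cT/\rad\cT)=\bigoplus_MK(k)$. Therefore
\[
K(\bT)\simeq\bigoplus_MK(k)\oplus\widetilde K(\bT).
\]
By d\'evissage, the functors $V\mapsto V\otimes_kS_M$ give $K(\mmod\cT)\simeq\bigoplus_MK(k)$. The first map of Theorem A has components $\iota_{S_M}$. So it lands in the first summand, where it is given by the integer matrix $\theta$.

The image of $\theta$ is a free abelian group. Hence the corresponding map between sums of sphere spectra has cofibre $\mathrm M(\Coker\theta)\oplus\Sigma\mathrm M(\Ker\theta)$. Since $\Coker\theta=K_0(\cC)$, the formula follows. In degree one, $\widetilde K_1(\bT)=\widetilde K_1(\cT)$ by Remark \ref{r:K}. For the last assertion, note that $\theta$ is defined using only $\cC$ and $\cT$.
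\end{proof}

\begin{proof}[Proof of Corollary C]
(a) We have $\cC(\cT,\Sigma^{-j}\cT)=0$ for $0<j<d$, so $\widetilde K_i(\bT)=\widetilde K_i(\cT)$ for $i\le d$ by (K3). Moreover, $\theta[F]$ is the alternating sum of the terms of a $(d+2)$-angle extending a presentation of $F$; see \cite[Section 5]{Fe}. Now apply Theorem B.

(b) By (K4), the group $\widetilde K_i(\bT)$ is $p$-primary torsion. By (K5) and the universal coefficient sequence, the other two summands in Theorem B have no $p$-torsion in degrees $i\geq 1$.
\end{proof}

\section{Two dg algebras attached to the curve singularity $D_4$}\label{s:alg}

\begin{setup}\label{s:L}
Let $k=\FF_3$. Put $L_0=k(z_0,z_1,\dots)$, with the derivation $\delta z_j=z_{j+1}$. Obtain $L_{m+1}$ from $L_m$ by adjoining an indeterminate $a_c$ with $\delta a_c=ca_c$ for each $c\in L_m$. Let $L=\bigcup_mL_m$. Then every element of $L$ equals $\delta(a)/a$ for some $a\in L^\times$.
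\end{setup}

Let $R=k[x,y]/(xy(x+y))$, with $x$ and $y$ of degree one. Let $\mathcal D$ be the homotopy category of graded matrix factorisations of $xy(x+y)$, or equivalently the stable category of graded maximal Cohen--Macaulay $R$-modules. It is the bounded derived category of a quiver of type $D_4$, and its Serre functor is the degree shift $(1)$. These facts hold over any field; see \cite{BIY,Or}.

The Auslander--Reiten quiver of $\mathcal D$ is $\Z D_4$. On objects we have $\Sigma=\tau^{-3}$ and $(1)=\tau\Sigma=\tau^{-2}$. So there are eight indecomposables $X_1,\dots,X_8$ up to degree shift. Choose a function $p$ from the indecomposables to $\frac14\Z$ which increases by $\frac14$ along each arrow. Then
\[
p(X(1))=p(X)+1,\qquad p(\Sigma X)=p(X)+\tfrac32 .
\]
If $\mathcal D(X,Y)\ne0$, then $0\le p(Y)-p(X)\le1$ by Serre duality, and $p(X)=p(Y)$ forces $X\cong Y$.

\begin{defn}
Let $A$ be the dg endomorphism algebra of the ungraded matrix factorisation $X_1\oplus\dots\oplus X_8$. Give a homogeneous map $r\colon X_i\to\Sigma^jX_{i'}(w)$ the \emph{weight}
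\[
|r|=p(X_{i'})+w-p(X_i)\in\tfrac14\Z .
\]
Write $H=H^*(A)$, $\Lambda=H^0$ and $B=H^{-1}$. A subscript $L$ denotes extension of scalars to $L$.
\end{defn}

\begin{remark}\label{r:A}
We record the properties of $A$ that will be used.
\begin{enumerate}[label=(\alph*)]
\item Weights add under multiplication and are preserved by the differential. In each $A^j$ they are bounded below. Multiplication by $x$ is a central cycle of degree zero and weight one.
\item The weights of $H^j$ lie between $-\frac32j$ and $1-\frac32j$. In particular those of $B$ are at most $\frac52$.
\item The weight zero part of $\Lambda$ is $\Lambda_0=\bigoplus_ike_i$. By Auslander--Reiten duality \cite{Au}, the algebra $\Lambda$ is symmetric, with a symmetrising form $\lambda$ supported in weight one. The algebra $e_i\Lambda e_i$ has integer weights, so it is one-dimensional in each of the weights $0$ and $1$.
\item By Keller's theorem on orbit categories \cite{Ke}, the perfect derived category of $A$ is $\mathcal D/(1)$. So all its objects are sums of the $X_i$. The same holds for $A_L$.
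\end{enumerate}
\end{remark}

The twist below is modelled on the product of formal pseudo-differential operators. For $w\in\frac14\Z$, the number $\binom wi$ lies in $\Z[\frac12]$, so it defines an element of $k$.

\begin{defn}
Let $A_\delta$ be the complex with $A_\delta^j=\prod_wL\otimes_kA^j_w$, where $w$ runs through the weights, and with differential $1\otimes d$. For $a,b\in L$ and homogeneous $r,s\in A$, set
\begin{equation}\label{e:star}
(a\otimes r)*(b\otimes s)=\sum_{i\ge0}\binom{-|r|}{i}\,a\,\delta^i(b)\otimes x^irs .
\end{equation}
Define $A_0$ in the same way, with $\delta$ replaced by zero.
\end{defn}

Thus $A_0$ is a dg algebra of matrix factorisations over $L[[x,y]]$, and it is quasi-isomorphic to $A_L$. We write $\bC_0$ and $\bC_\delta$ for the $\infty$-categories of perfect modules over $A_0$ and $A_\delta$, and $\cC_0$ and $\cC_\delta$ for their homotopy categories. The category $\cC_0$ is the singularity category of $L[[x,y]]/(xy(x+y))$.

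\begin{lemma}\label{l:coh}
The product \eqref{e:star} makes $A_\delta$ a dg algebra over $k$, and $H^*(A_\delta)=H_L$ as graded algebras.
\end{lemma}

\begin{proof}
The product extends to $A_\delta$ and is compatible with the differential by Remark \ref{r:A}(a). Consider the two ways of multiplying $a\otimes r$, $b\otimes s$ and $c\otimes t$. The coefficients of $a\,\delta^i(b)\delta^j(c)\otimes x^{i+j}rst$ are
\[
\binom{-|r|}{i}\binom{-|r|-|s|-i}{j}\quad\text{and}\quad\sum_{u+v=j}\binom{-|r|}{i+u}\binom{i+u}{i}\binom{-|s|}{v}.
\]
They agree by Vandermonde's identity, so the product is associative.

Additively the cohomology is $H_L$. Let $r\in H^j$ be homogeneous. By Remark \ref{r:A}(b) we have $x^2r=0$, and $xr=0$ unless $|r|=-\frac32j$. In the latter case $\binom{-|r|}{1}=\frac32j$, which is zero in $k$. So only the term $i=0$ of \eqref{e:star} survives in cohomology.
\end{proof}

\section{The triangles of $\cC_0$ and $\cC_\delta$}\label{s:tri}

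Let $E$ be $A_0$ or $A_\delta$. By Lemma \ref{l:coh}, cohomology identifies the summands of finite sums of shifts of $E$ with the finitely generated graded projective $H_L$-modules, compatibly with $\Sigma$. By Remark \ref{r:A}(d), we get a fully faithful functor
\[
\Phi\colon\cC_0\to\cC_\delta
\]
which commutes with $\Sigma$. We also identify $\cC_0$ with the category of finitely generated projective $\Lambda_L$-modules, so that $\Sigma^{-1}=-\otimes_\Lambda B$. We will show that $\Phi$ preserves triangles.

Choose a deformation retraction of the complex $A$ onto $H$ which respects weights and the idempotents $e_i$. Write $i$, $q$ and $u$ for its inclusion, projection and homotopy, and extend them $L$-linearly. On elements of $\Lambda_L$, the ternary operation of the minimal model of $E$ is, up to a conventional sign,
\begin{equation}\label{e:m3}
m^E(\alpha,\beta,\gamma)=q\big(u(i\alpha* i\beta)*i\gamma-i\alpha*u(i\beta*i\gamma)\big)\in B_L .
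\end{equation}
It is a Hochschild cocycle. All Hochschild cohomology is taken over $k$.

The following criterion is essentially Heller's \cite{He}.

\begin{lemma}\label{l:toda}
Let $P_3\xrightarrow{f}P_2\xrightarrow{g}P_1\xrightarrow{h}P_0$ be maps of projective $\Lambda_L$-modules, and let $\sigma\colon\Sigma P_3\to P_0$ be an isomorphism. Assume that $(f,g,\sigma^{-1}h)$ induces a long exact sequence of $H_L$-modules. It is a triangle of perfect $E$-modules if and only if
\[
\pm\sigma\in m^E(h,g,f)+h\Hom(P_3,P_1\otimes B)+\Hom(P_2,P_0\otimes B)f .
\]
The sign depends only on conventions.
\end{lemma}

\begin{proof}
Up to sign, the right hand side is the Toda bracket $\langle h,g,f\rangle$. It consists of the maps $\Sigma P_3\to P_0$ through which $h\varphi$ factors, for some extension $\varphi\colon\operatorname{cone}(f)\to P_1$ of $g$. So it contains $\sigma$ when the sequence is a triangle. Conversely, if it contains $\sigma$, then the corresponding $\varphi$ maps the standard triangle on $f$ to the given sequence. By the five lemma, $\varphi$ is a quasi-isomorphism.
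\end{proof}

\begin{remark}\label{r:eta}
A class $\kappa\in\HH^3(\Lambda_L,B_L)$ induces $\kappa_F\in\Ext^3(F,F\otimes B)$ for every $\Lambda_L$-module $F$. If $P_3\to P_2\to P_1\to P_0\to F$ is the start of a projective resolution, then $\pm\kappa_F$ is represented by $\kappa(h,g,f)$ followed by $P_0\otimes B\to F\otimes B$; compare \cite{BKS}. Hence $\kappa_F=0$ exactly when $\kappa(h,g,f)$ lies in the subgroup $h\Hom(P_3,P_1\otimes B)+\Hom(P_2,P_0\otimes B)f$.

The same discussion applies to $A$ itself. Let $\eta\in\HH^3(\Lambda,B)$ be the class of its ternary operation. It has weight zero. By Lemma \ref{l:toda}, it induces a stable isomorphism $\Omega^3F\cong F\otimes B$ for every finite-dimensional $F$. Taking $F=\Lambda/\rad\Lambda$ shows that $\eta$ is a stable isomorphism of graded bimodules $\Omega^3\Lambda\cong B$; see \cite{Mu2}.
\end{remark}

Let $\kappa=m^{A_\delta}-m^{A_0}$. We regard $\delta=\delta\otimes1$ as a class in $\HH^1(\Lambda_L,\Lambda_L)$.

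\begin{lemma}\label{l:cup}
The class of $\kappa$ is $\delta\cup\xi$ for some $\xi\in\HH^2(\Lambda,B)$ of weight one.
\end{lemma}

\begin{proof}
Let $U=k[\delta]$ be the polynomial Hopf algebra on a primitive element, graded by the order in $\delta$. Let $U^{\otimes\bullet}$ be its cobar cosimplicial vector space. There is a cosimplicial map of Hochschild cochains
\[
U^{\otimes\bullet}\otimes C^\bullet(\Lambda,B)\to C^\bullet(\Lambda_L,B_L).
\]
It sends $D_1\otimes\dots\otimes D_m\otimes\mu$ to the cochain whose value on $(a_1\otimes r_1,\dots,a_m\otimes r_m)$ is $D_1(a_1)\cdots D_m(a_m)\otimes\mu(r_1,\dots,r_m)$. The map is injective, as one sees by taking for the $a_j$ variables $z_{n_j}$ from Setup \ref{s:L} with widely spaced indices.

By \eqref{e:star} and \eqref{e:m3}, the cocycle $m^{A_\delta}$ lies in its image. The component of order zero is $m^{A_0}$, and the component $\kappa_j$ of order $j$ raises weights by $j$. The weights of $\Lambda$ are non-negative and those of $B$ are at most $\frac52$. So $\kappa=\kappa_1+\kappa_2$, and each summand is a cocycle.

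By the Eilenberg--Zilber theorem, the cohomology of the source is
\[
H^*(U^{\otimes\bullet})\otimes\HH^*(\Lambda,B).
\]
In order one, $H^*(U^{\otimes\bullet})$ is spanned by $\delta$ in degree one. In order two the normalised cobar complex is $\delta^2\mapsto-2\,\delta\otimes\delta$, which is acyclic. Hence $[\kappa_2]=0$, and $[\kappa_1]$ has the required form.
\end{proof}

\begin{lemma}\label{l:zero}
We have $\kappa_F=0$ for every finitely generated $\Lambda_L$-module $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is indecomposable and not projective. By Remark \ref{r:eta}, we can write $\xi=\eta\,\xi'$ in the stable category of bimodules. Here $\xi'$ is a bimodule map of weight one,
\[
\xi'\colon\Lambda\to\Omega\Lambda\subseteq\Lambda\otimes_{\Lambda_0}\Lambda .
\]
By Lemma \ref{l:cup}, it is enough to prove that the composite
\[
F\xrightarrow{\ \xi'_F\ }\Omega F\xrightarrow{\ \delta_F\ }F
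\]
is stably zero.

Let $\{b\}$ and $\{b^*\}$ be homogeneous bases of $\Lambda$ which are dual under $\lambda$. The bimodule maps $\Lambda\to\Lambda\otimes_{\Lambda_0}\Lambda$ are given by $1\mapsto\sum_bbz\otimes b^*$ with $z\in\bigoplus_ie_i\Lambda e_i$. For homogeneous $z$, such a map has weight $1+|z|$. So $\xi'$ corresponds to an element $z\in\Lambda_0$.

Similarly, the module maps $F\to F\otimes_{\Lambda_0}\Lambda$ are given by $v\mapsto\sum_b\varphi(vb)\otimes b^*$, where $\varphi$ is an $L\otimes\Lambda_0$-linear endomorphism of $F$. The Auslander--Reiten duality
\[
\underline{\Hom}(F,\Omega F)\cong\Hom_L(\underline{\End}(F),L)
\]
sends such a map, when it lands in $\Omega F$, to the functional $f\mapsto\tr_L(f\varphi)$. For $\xi'_F$, the map $\varphi$ is multiplication by $z$. A radical endomorphism $f$ is nilpotent and commutes with $\varphi$, so $\tr_L(f\varphi)=0$. Therefore $\xi'_F$ is either zero or the connecting morphism of an Auslander--Reiten triangle in the stable category of $\Lambda_L$. In both cases it is annihilated by every non-invertible map from $\Omega F$ to an indecomposable object.

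Finally, $\delta\cup\delta$ is the coboundary of $-\frac12\delta^2$. So $\delta_F\circ\Omega\delta_F=0$, and $\delta_F$ is not invertible.
\end{proof}

\begin{proof}[Proof of Theorem D\,{\rm(a)}]
Write a triangle of $\cC_0$ as in Lemma \ref{l:toda}, and let $F=\Coker h$. The maps $f,g,h$ are the start of a projective resolution of $F$. By Lemma \ref{l:zero} and Remark \ref{r:eta}, the condition in Lemma \ref{l:toda} is the same for $A_0$ and $A_\delta$. So $\Phi$ preserves triangles. Its essential image is then a thick subcategory containing $A_\delta$, and $\Phi$ is an equivalence.
\end{proof}

\section{The groups $K_1(A_0)$ and $K_1(A_\delta)$}\label{s:K1}

We apply Theorem A with $n=1$. Then $\mmod\cT=\mmod\Lambda_L$ and $K_1(\bT)=K_1(\Lambda_L)$. By d\'evissage, each of the two enhancements gives an exact sequence
\begin{equation}\label{e:les}
(L^\times)^8\xrightarrow{\theta_1}K_1(\Lambda_L)\to K_1(\bC)\to\Z^8\xrightarrow{\theta}\Z^8\to K_0(\cC)\to0 .
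\end{equation}
Of the maps $\theta$ and $\theta_1$, only $\theta_1$ can depend on the enhancement.

\begin{lemma}\label{l:K0}
We have $\Coker\theta\cong\Z^2$ and $\Ker\theta\cong\Z^2$.
\end{lemma}

\begin{proof}
The Auslander--Reiten quiver is $\Z D_4/\tau^2$. Call its central vertices $X,Y$ and its outer vertices $U_i,V_i$, for $i=1,2,3$. The mesh relations are
\[
[U_i]+[V_i]=[X]=[Y],\qquad [X]+[Y]=\textstyle\sum_i[U_i]=\sum_i[V_i].
\]
They give $[X]=0$ and leave the generators $[U_i]$ with the single relation $\sum_i[U_i]=0$. The kernel of $\theta$ is free, of the same rank as the cokernel.
\end{proof}

Let $V$ be the kernel of $K_1(\Lambda_L)\to K_1(\Lambda_L/\rad\Lambda_L)=(L^\times)^8$.

\begin{lemma}\label{l:V}
For each $i$, the map $s\mapsto[1+s]$ is an isomorphism from $\rad(e_i\Lambda_Le_i)\cong L$ onto $V$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $K_1(\Lambda_L)$ is generated by the units of the local rings $e_j\Lambda_Le_j$. So $V$ is generated by the images of the eight maps in the statement. For an arrow $\alpha$ of the quiver of $\Lambda$, choose a homogeneous $\beta$ in the opposite direction with $\lambda(\alpha\beta)=\lambda(\beta\alpha)=1$. Then $[1+c\alpha\beta]=[1+c\beta\alpha]$ for all $c\in L$. The quiver is connected, so all eight maps have the same image.

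Let $\varepsilon$ be the $L$-linear derivation of $\Lambda_L$ which multiplies a homogeneous element by its weight. The formula $g\mapsto\lambda(\tr(g^{-1}\varepsilon(g)))$ defines a homomorphism $K_1(\Lambda_L)\to L$. It sends $[1+s]$ to $\lambda(s)$, which proves injectivity.
\end{proof}

Let $E$ now be $A$ or its truncation $\Gamma=\tau_{\le0}A$, and define $E_\delta$ by \eqref{e:star}. For $\bC_\delta$, the category $\bP$ of Section \ref{s:setup} consists of the perfect $\Gamma_\delta$-modules. Let $\per^{gr}E$ be the category of perfect weight graded dg $E$-modules.

\begin{lemma}\label{l:chi}
For each $a\in L^\times$ there is a homomorphism $\chi_a\colon K_0(\per^{gr}E)\to K_1(E_\delta)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is a copy of $e_iE$ whose generator has weight $w$, then $\chi_a[N]$ is the class of the unit $a+w\,\delta(a)x$ of $e_i\Lambda_Le_i$.
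\item If $E=\Gamma$ and $S_i$ is the simple module at $e_i$, then $\chi_a[S_i]$ is the image under $\theta_1$ of the element $a$ in the $i$th factor of $(L^\times)^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a graded dg module whose weights are bounded below in each degree. Formula \eqref{e:star}, with $r\in N$, makes $N_\delta=\prod_wL\otimes N_w$ a right dg $E_\delta$-module, the product being taken in each degree. This construction is exact and preserves quasi-isomorphisms. Left multiplication by $a$ is an automorphism of $N_\delta$ which is natural in $N$.

If $N$ is as in (a), with generator $g$, then $t\mapsto(1\otimes g)*t$ is unitriangular with respect to weights. So it is an isomorphism $e_iE_\delta\to N_\delta$. In particular, $N_\delta$ is perfect whenever $N$ is. By additivity, $\chi_a[N]=[N_\delta,a]$ defines a homomorphism. For (a), observe that
\[
(1\otimes g)*(a\otimes1+w\,\delta(a)\otimes x)\equiv a\otimes g
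\]
modulo multiples of $x^2$, and that $x^2=0$ in $\Lambda$.

For (b), the graded module $S_i$ is perfect by \eqref{e:res}, applied to a homogeneous right almost split map. The module $(S_i)_\delta$ is the simple $\Lambda_L$-module at $e_i$, on which $a$ acts as a scalar.
\end{proof}

\begin{proposition}\label{p:dies}
The subgroup $V$ maps to zero in $K_1(A_\delta)$.
\end{proposition}

\begin{proof}
Put $M=R/(x)$ and $N=R/(y)$. There are exact sequences of graded maximal Cohen--Macaulay modules
\[
0\to N(-1)\xrightarrow{x}R/(xy)\to M\to0,\qquad 0\to M(-1)\xrightarrow{y}R/(xy)\to N\to0 .
\]
Hence $[N(-1)]-[N]=[M(-1)]-[M]$ in $K_0(\per^{gr}A)$. Apply $\chi_a$ and put $c=\delta(a)/a$. By Lemma \ref{l:chi}(a), the automorphism $1+cx$ of $N$ and the automorphism $1+cx$ of $M$ have the same class in $K_1(A_\delta)$.

The element $x$ annihilates $M$, so this class is zero. On the other hand,
\[
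\underline{\End}(N)=k[x,y]/(y,x(x+y))=k[x]/(x^2),
\]
whose radical is spanned by $x$. By Setup \ref{s:L}, the element $c$ takes every value in $L$. Now apply Lemma \ref{l:V}.
\end{proof}

\begin{proof}[Proof of Theorem D\,{\rm(b)}]
The enhancement $\bC_0$ is $L$-linear. So Theorem B and Lemmas \ref{l:K0} and \ref{l:V} give
\[
K_1(A_0)\cong(L^\times)^2\oplus\Z^2\oplus L .
\]
For $\bC_\delta$, Proposition \ref{p:dies} and \eqref{e:les} show that $V$ lies in the image of $\theta_1$. So $\Coker\theta_1$ is the cokernel of the composite
\[
(L^\times)^8\xrightarrow{\theta_1}K_1(\Lambda_L)\to(L^\times)^8 .
\]
The class of $S_i$ in $K_0(\per^{gr}\Gamma)$ is a combination of weight shifts of the modules $e_j\Gamma$, and forgetting the weights gives $\theta[S_i]$. By Lemma \ref{l:chi}, the composite is therefore $\theta\otimes1_{L^\times}$. By Lemma \ref{l:K0}, its cokernel is $(L^\times)^2$ and $\Ker\theta\cong\Z^2$ is free. So \eqref{e:les} gives
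\[
K_1(A_\delta)\cong(L^\times)^2\oplus\Z^2 .
\]
Since $L$ has characteristic $3$, the group $L^\times$ has no $3$-torsion, while $L$ is a non-zero group of exponent $3$.
\end{proof}

\begin{remark}
The mechanism can be seen in a single triangle. Multiplication by $1+cx$ on $N(-1)$, together with the identity maps of $R/(xy)$ and $M$, is an automorphism of the first triangle in the proof of Proposition \ref{p:dies}. So two automorphisms of a triangle may agree on two of its objects and differ on the third. The relations in $K_1$ come from those automorphisms which lift to the enhancement, and the twist by $\delta$ changes which ones do.

There is no conflict with Theorem B, or with the uniqueness theorem of \cite{Mu2} for finite triangulated categories over a perfect field. Although $\cC_\delta$ is $L$-linear, its enhancement $\bC_\delta$ is not, and $\cC_\delta$ is not Hom-finite over $\FF_3$.
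\end{remark}

\end{document}
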